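\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,theorem}

\newcommand{\QCBZ}{\mathsf{QCB_0}}
\newcommand{\CBZ}{\mathsf{CB_0}}
\newcommand{\Pomega}{{P\hspace*{-1pt}\omega}}
\newcommand{\bfSig}{\mathbf{\Sigma}}
\newcommand{\bfPi}{\mathbf{\Pi}}
\newcommand{\bfDelta}{\mathbf{\Delta}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\rng}{\mathit{rng}}
\newcommand{\EQ}{\mathit{EQ}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Nk}[1]{\mathbb{N}\langle#1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theorembodyfont{\normalfont}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Generic Enumerations and Hierarchies of $\QCBZ$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
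Schr\"oder and Selivanov showed that the Borel or projective complexity of a
countably based $T_0$-space is the same whether it is measured by embeddings
into $\Pomega$ or by admissible representations. We give an elementary proof
of this theorem for all the levels that they treat. A single finite extension
construction replaces both the Lavrentyev-type theorems and the Baire category
arguments behind the earlier proofs. We deduce that the hierarchies do not
collapse, and we include a short proof of the classification of the
Kleene-Kreisel functionals in the Luzin hierarchy.
\end{abstract}

\section{Introduction}\label{in}

In Computable Analysis the points of a space are accessed through names in the
Baire space $\calN$, and the well-behaved naming systems are the
\emph{admissible representations} \cite{wei00,sch03}. Schr\"oder and Selivanov
\cite{ss} used them to classify spaces. For a level $\Gamma$ of the Borel or
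the Luzin hierarchy, a space is in $\QCBZ(\Gamma)$ if it has an admissible
representation for which ``naming the same point'' is a $\Gamma$-relation. The
class $\CBZ$ of countably based $T_0$-spaces carries a second classification:
a space is in $\CBZ(\Gamma)$ if it is homeomorphic to a $\Gamma$-subset of
$\Pomega$. The main theorem relating the two \cite[Theorem 6.3]{ss} is the
equality
\[
  \QCBZ(\Gamma)\cap\CBZ=\CBZ(\Gamma),
\]
valid for $\bfPi^0_2$ and for all higher $\bfSig$- and $\bfPi$-levels.

Two proofs appear in \cite{ss}. The first extends Lavrentyev's Theorem to
measurable bijections and is restricted to the infinite and the projective
levels. The second, due to M.~de Brecht, also reaches the finite levels. It
reduces the problem to a theorem of de Brecht and Yamamoto \cite{by09}, by
which a subset of $\Pomega$ has the same Borel class as the set of its
enumerations. Most of the difficulty lies in that theorem. Its proof follows
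Saint Raymond \cite{sr07}. One works in the fibres of the representation, uses
the Baire Category Theorem and the Baire property of Borel sets there, and
computes by transfinite induction the complexity of the set of points in whose
fibre a given set is non-meager. The same method is used in the later
treatments known to us, e.g.\ \cite{br,s19,ks21}.

We keep de Brecht's short reduction, and we replace the category argument by
the choice of \emph{one} enumeration $s(x)$ of each $x\subseteq\omega$. The
choice is made so that countably many prescribed open sets have
$\bfDelta^0_2$-preimages under $s$. Since preimages commute with unions and
complements, all Borel levels are then settled together. The resulting proof
uses only the closure properties of the levels and the elementary facts
verified in Subsection~\ref{elem}.

The construction of $s$ is the finite extension method from Friedberg's Jump
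Inversion Theorem \cite{fr57}. Generic enumerations and generic names have been
used for jump inversion by Soskov \cite{so00} and by Gregoriades, Kihara and Ng
\cite{gkn}. The idea of transferring Borel classes along a well-chosen section
is known for maps with compact fibres, from Saint Raymond \cite{sr76} and
Holick\'y and Spurn\'y \cite{hs03}. Our contribution is to combine these ideas
for $\Pomega$, where they lead to a very short argument.

Section~\ref{prelim} fixes the terminology. Section~\ref{technic} contains the
two steps of the proof, and Section~\ref{relat} derives the main theorem and
the non-collapse of the hierarchies. Section~\ref{functional}, which is
independent of Sections~\ref{technic} and~\ref{relat}, treats the other
principal result of \cite{ss}, on the continuous functionals. There we claim no
new idea, only a shorter arrangement of an argument going back to Kreisel.

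\section{Notation and Preliminaries}\label{prelim}

\subsection{Spaces and Hierarchies of Sets}

We write $\sigma\sqsubseteq\tau$ if the string $\sigma\in\omega^*$ is an
initial segment of $\tau$, and $[\sigma]$ for the set of extensions of $\sigma$
in $\calN=\omega^\omega$. A pairing bijection $\omega^2\to\omega$ is denoted by
$\langle\cdot,\cdot\rangle$, and its inverse by $(\pi_0,\pi_1)$. The topology
of $\Pomega$, the power set of $\omega$, is generated by the sets
$\{x\mid n\in x\}$. A $T_0$-space with a base $\{B_n\}_{n<\omega}$ embeds into
$\Pomega$ via $x\mapsto\{n\mid x\in B_n\}$.

The hierarchies in an arbitrary space $X$ are defined as in \cite{ss,br}. The
$\bfSig^0_1$-sets are the open sets, and the $\bfSig^0_2$-sets are the
countable unions of differences of open sets. For $2<\alpha<\omega_1$, the
$\bfSig^0_\alpha$-sets are the countable unions of sets from
$\bigcup_{2\leq\beta<\alpha}\bfPi^0_\beta$. The $\bfSig^1_1$-sets are the
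projections to $X$ of $\bfPi^0_2$-subsets of $\calN\times X$, and the
$\bfSig^1_{n+1}$-sets are the projections of $\bfPi^1_n$-subsets. Each
$\bfPi$-level consists of the complements of the sets in the corresponding
$\bfSig$-level, and $\bfDelta=\bfSig\cap\bfPi$. For Polish spaces these are the
classical hierarchies \cite{ke95}. Put
\[
 \calL=\{\bfPi^0_2,\bfSig^0_\alpha,\bfPi^0_\alpha,\bfSig^1_n,\bfPi^1_n
   \mid 3\leq\alpha<\omega_1,\ 1\leq n<\omega\}.
\]
We use the usual closure properties without comment. Every $\Gamma\in\calL$
contains $\bfPi^0_2$ and is closed under finite intersections and continuous
preimages. The $\Gamma$-subsets of a subspace $Z\subseteq X$ are the traces of
$\Gamma$-subsets of $X$, so $Z\in\Gamma(X)$ implies
$\Gamma(Z)\subseteq\Gamma(X)$. The levels $\bfSig^1_n$ are closed under
projection along $\calN$.

\subsection{Hierarchies of Spaces}

A continuous surjection $\delta\colon D\to X$ with $D\subseteq\calN$ is an
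\emph{admissible representation} of $X$ if every continuous $\nu\colon Z\to X$,
with $Z$ a zero-dimensional $\CBZ$-space, has the form $\delta h$ for a
continuous $h\colon Z\to D$. Let
$\EQ(\delta)=\{(p,q)\in D^2\mid\delta(p)=\delta(q)\}$.

\begin{definition}[\cite{ss}]
A space belongs to $\CBZ(\Gamma)$ if it is homeomorphic to a set in
$\Gamma(\Pomega)$. It belongs to $\QCBZ(\Gamma)$ if it has an admissible
representation $\delta$ with $\EQ(\delta)\in\Gamma(\calN^2)$.
\end{definition}

Note that $\EQ(\delta)\in\Gamma(\calN^2)$ implies $D\in\Gamma(\calN)$, because
$D$ is the preimage of $\EQ(\delta)$ under $p\mapsto(p,p)$.

For a finite or infinite sequence $p$ of natural numbers, let
\[
 \rho(p)=\{n\mid n+1\text{ occurs in }p\}
\]
be the set \emph{enumerated} by $p$. We regard $\rho$ as a continuous
surjection $\calN\to\Pomega$. In particular, $\rho^{-1}(X)$ always denotes a
subset of $\calN$.

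\subsection{Elementary Facts}\label{elem}

The following facts are well known; (3) is a case of Kuratowski's extension
theorem.

\begin{proposition}\label{easy}
\begin{description}
\item[\rm(1)] If $f,g\colon Z\to\Pomega$ are continuous, then
 $\{z\mid f(z)=g(z)\}\in\bfPi^0_2(Z)$.
\item[\rm(2)] For $X\subseteq\Pomega$, the restriction of $\rho$ to
 $\rho^{-1}(X)$ is an admissible representation of $X$.
\item[\rm(3)] If $Z\subseteq\calN$, then any continuous $h\colon Z\to\calN$
 extends continuously to a set $G\in\bfPi^0_2(\calN)$.
\end{description}
\end{proposition}

{\bf Proof.} (1) The complement is the union, over $n$, of the symmetric
differences of the open sets $\{z\mid n\in f(z)\}$ and $\{z\mid n\in g(z)\}$.

(2) Given $\nu\colon Z\to X$, write $\{z\mid n\in\nu(z)\}=\bigcup_iC_{n,i}$
with clopen $C_{n,i}$. Let $h(z)(\langle n,i\rangle)$ be $n+1$ if
$z\in C_{n,i}$, and $0$ otherwise. Then $h$ is continuous and $\nu=\rho h$.

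(3) Choose open sets $W_{i,j}\subseteq\calN$ with
$W_{i,j}\cap Z=\{p\mid h(p)(i)=j\}$. Let $G$ consist of those $p$ which, for
each $i$, lie in $W_{i,j}$ for exactly one $j$, and take this $j$ as $h(p)(i)$.
$\Box$

\section{Main Technical Facts}\label{technic}

The first step passes from the enumerations of a set of points to the set
itself. It rests on the following lemma.

\begin{lemma}\label{section}
For any open sets $U_0,U_1,\ldots\subseteq\calN$ there is a function
$s\colon\Pomega\to\calN$ such that $\rho s=\mathit{id}$ and
$s^{-1}(U_n)\in\bfDelta^0_2(\Pomega)$ for all $n$.
\end{lemma}

{\bf Proof.} Fix a list of all finite strings. Given $x\in\Pomega$, we build
strings $\sigma_0\sqsubseteq\sigma_1\sqsubseteq\cdots$ with
$\rho(\sigma_n)\subseteq x$, starting from the empty string. Stage $n$ has two
parts.
\begin{description}
\item[\rm(a)] Ask whether some $\tau\sqsupseteq\sigma_n$ satisfies
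 $[\tau]\subseteq U_n$ and $\rho(\tau)\subseteq x$. If so, let $\tau$ be the
 first such string in the list. If not, let $\tau=\sigma_n$.
\item[\rm(b)] Obtain $\sigma_{n+1}$ by appending to $\tau$ the entry $n+1$ if
 $n\in x$, and the entry $0$ otherwise.
\end{description}
Let $s(x)=\bigcup_n\sigma_n$. Only elements of $x$ are enumerated, and (b)
enumerates all of them, so $\rho(s(x))=x$. Moreover, $s(x)\in U_n$ iff the
answer in (a) at stage $n$ is positive. Indeed, a positive answer gives
$s(x)\in[\tau]\subseteq U_n$. Conversely, if $s(x)\in U_n$, then any
sufficiently long initial segment of $s(x)$ witnesses a positive answer.

Each stage can be carried out by asking finitely many questions of the form
``is $x\in O$?'' with $O$ open. The question in (a) concerns the union of the
open sets $\{y\mid\rho(\tau)\subseteq y\}$, taken over all
$\tau\sqsupseteq\sigma_n$ with $[\tau]\subseteq U_n$. After a positive answer
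we test these sets in the order of the list until one contains $x$. Finally we
ask whether $n\in x$.

Every question is determined by the preceding answers. Hence the points $x$
that produce a given finite sequence of answers form a finite intersection of
open and closed sets, that is, a difference of open sets. There are countably
many such sequences, and the answers up to stage $n$ decide whether
$s(x)\in U_n$. Thus $s^{-1}(U_n)$ and its complement are both $\bfSig^0_2$.
$\Box$

\medskip
For the Borel levels, the next statement is the theorem of de Brecht and
Yamamoto for $\rho$.

\begin{proposition}\label{down}
Let $\Gamma\in\calL$ and $X\subseteq\Pomega$. If
$\rho^{-1}(X)\in\Gamma(\calN)$, then $X\in\Gamma(\Pomega)$.
\end{proposition}

{\bf Proof.} Put $B=\rho^{-1}(X)$. Passing to complements if necessary, we may
assume that $\Gamma$ is $\bfSig^0_\alpha$ with $\alpha\geq2$, or $\bfSig^1_n$.

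In the first case, $B$ is built from countably many $\bfSig^0_2$-subsets of
$\calN$ by the unions and complements in the definition of $\bfSig^0_\alpha$.
Each of these subsets is a countable union of closed sets. Apply
Lemma~\ref{section} to the complements of all these closed sets. Then $s^{-1}$
takes each of the $\bfSig^0_2$-subsets to a $\bfSig^0_2$-set, and it commutes
with unions and complements. Therefore $X=s^{-1}(B)\in\bfSig^0_\alpha(\Pomega)$.

In the second case, $X$ is the projection of
$\{(p,x)\mid p\in B\wedge\rho(p)=x\}$, which is $\bfSig^1_n$ by
Proposition~\ref{easy}(1).
$\Box$

\medskip
The second step passes from an arbitrary admissible representation to $\rho$.
This is de Brecht's reduction from the proof of \cite[Theorem 6.3(2)]{ss},
slightly shortened.

\begin{proposition}\label{change}
Let $\Gamma\in\calL$, and let $\delta\colon D\to X$ be an admissible
representation of $X\subseteq\Pomega$ with $D\in\Gamma(\calN)$. Then
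$\rho^{-1}(X)\in\Gamma(\calN)$.
\end{proposition}

{\bf Proof.} By admissibility, $\rho=\delta h$ on $\rho^{-1}(X)$ for some
continuous $h\colon\rho^{-1}(X)\to D$. Extend $h$ continuously to a map
$G\to\calN$ with $G\in\bfPi^0_2(\calN)$. Then
$E=h^{-1}(D)\in\Gamma(G)\subseteq\Gamma(\calN)$. Since $\delta$ takes its
values in $X$, we have
\[
 \rho^{-1}(X)=\{p\in E\mid\delta h(p)=\rho(p)\}.
\]
By Proposition~\ref{easy}(1), this set is in
$\bfPi^0_2(E)\subseteq\Gamma(E)\subseteq\Gamma(\calN)$.
$\Box$

\section{Relating the Hierarchies}\label{relat}

We can now prove the main theorem. Our formulation also shows that the choice
of an embedding into $\Pomega$ is irrelevant.

\begin{theorem}\label{main}
Let $\Gamma\in\calL$. A subspace $X$ of $\Pomega$ belongs to $\QCBZ(\Gamma)$
iff $X\in\Gamma(\Pomega)$. Consequently,
\[
 \QCBZ(\Gamma)\cap\CBZ=\CBZ(\Gamma).
\]
\end{theorem}

{\bf Proof.} If $X\in\QCBZ(\Gamma)$, then $X$ has an admissible representation
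with domain in $\Gamma(\calN)$. Propositions~\ref{change} and~\ref{down} give
$X\in\Gamma(\Pomega)$.

Conversely, let $X\in\Gamma(\Pomega)$. By Proposition~\ref{easy}, the
restriction $\delta$ of $\rho$ to $\rho^{-1}(X)$ is admissible, and
$\EQ(\delta)=\{(p,q)\mid\rho(p)\in X\wedge\rho(p)=\rho(q)\}$ is in
$\Gamma(\calN^2)$.

The equality follows, because the $\CBZ$-spaces are, up to homeomorphism, the
subspaces of $\Pomega$.
$\Box$

\medskip
The two non-collapse results \cite[Corollary 4.5 and Theorem 5.5]{ss} now need
no separate machinery.

\begin{corollary}\label{ncol}
Let $\bfSig$ be $\bfSig^0_\alpha$ with $2\leq\alpha<\omega_1$ or $\bfSig^1_n$
with $n\geq1$, and let $\bfPi$ be the dual level. Then
$\QCBZ(\bfSig)\not\subseteq\QCBZ(\bfPi)$ and
$\CBZ(\bfSig)\not\subseteq\CBZ(\bfPi)$.
\end{corollary}

{\bf Proof.} Take $Y\in\bfSig(\calN)\setminus\bfPi(\calN)$ \cite{ke95} and an
embedding $e\colon\calN\to\Pomega$. The identity on $Y$ witnesses
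$Y\in\QCBZ(\bfSig)$. If $Y$ were in $\QCBZ(\bfPi)$, then Theorem~\ref{main}
would give $e(Y)\in\bfPi(\Pomega)$, hence $Y=e^{-1}(e(Y))\in\bfPi(\calN)$. This
proves the first claim. By Theorem~\ref{main} it also proves the second, unless
$\bfSig=\bfSig^0_2$.

In that case consider the set $F\subseteq\Pomega$ of all finite sets. It is
$\bfSig^0_2$, since each of its countably many points is a difference of open
sets. It is not $\bfPi^0_2$, since its preimage under the natural continuous
map $2^\omega\to\Pomega$ is countable and dense, hence not $G_\delta$. By
Theorem~\ref{main}, $F\notin\QCBZ(\bfPi^0_2)\supseteq\CBZ(\bfPi^0_2)$.
$\Box$

\section{The Luzin Hierarchy and Continuous Functionals}\label{functional}

Let $\Nk{0}=\omega$ and $\Nk{k+1}=\omega^{\Nk{k}}$, with exponentials formed in
the category of $\QCBZ$-spaces (the $T_0$-quotients of countably based spaces).
Thus $\Nk{1}=\calN$. We need the following standard facts \cite{sch03} about a
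$\QCBZ$-space $Y$. The points of $\omega^Y$ are the continuous functions
$Y\to\omega$, and evaluation at a fixed point of $Y$ is continuous. The space
$Y$ has an admissible representation $\delta$, so it is separable, and any such
$\delta$ is a quotient map. Finally, there is a partial continuous function $u$
from $\calN^2$ to $\omega$ with $\bfPi^0_2$ domain such that, for any such
$\delta$, the rule
\[
 \delta'(p)=H\iff u(p,q)=H(\delta(q))\text{ for all }q\in\dom(\delta)
\]
defines an admissible representation $\delta'$ of $\omega^Y$.

The next proposition is \cite[Proposition 7.5]{ss}. Equivalence (\ref{kr})
below is Kreisel's normal form argument \cite{kr59} (see
\cite[Theorem 5.22]{no80}). By first mapping into $\calN^2$ we reduce the long
construction of \cite[Theorem 7.2]{ss} to a standard retraction, and we avoid
products of $\QCBZ$-spaces.

\begin{proposition}\label{range}
For $k\geq1$, every non-empty set in $\bfSig^1_k(\calN)$ is a continuous image
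of $\Nk{k}$.
\end{proposition}

{\bf Proof.} The case $k=1$ is classical. Assume the claim for $k$, and put
$Y=\Nk{k}$. A non-empty $\bfSig^1_{k+1}$-set is a continuous image of some
$B\in\bfPi^1_k(\calN)$ with $\emptyset\neq B\neq\calN$. So it suffices to map
$\omega^Y$ continuously onto such a set $B$. Choose a continuous
$f\colon Y\to\calN$ with range $\calN\setminus B$, and a dense sequence
$\{b_j\}_j$ in $Y$. Then
\begin{equation}\label{kr}
 x\in B\iff\exists G\in\omega^Y\,\forall j\;\;
   x(G(b_j))\neq f(b_j)(G(b_j)).
\end{equation}
Indeed, for $x\in B$ the function $G(y)=\min\{i\mid x(i)\neq f(y)(i)\}$ is
locally constant and is a witness. Conversely, for a witness $G$ the locally
constant functions $y\mapsto x(G(y))$ and $y\mapsto f(y)(G(y))$ differ on a
dense set, hence everywhere. So $x\notin\rng(f)$.

Let $a_i\in Y$ be the constant functional with value $i$, and let
$c\colon Y\to\omega$ be evaluation at some fixed point, so that $c(a_i)=i$.
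Define a continuous $e\colon\omega^Y\to\calN^2$ by
\[
 e(H)=\big(\lambda i.\pi_0H(a_i),\ \lambda j.\pi_1H(b_j)\big).
\]
Its range $S$ consists exactly of the pairs $(x,\lambda j.G(b_j))$ with
$x\in\calN$ and $G\in\omega^Y$; such a pair is attained at
$H(y)=\langle x(c(y)),G(y)\rangle$. The set
\[
 C=\{(x,t)\in S\mid\forall j\;\;x(t(j))\neq f(b_j)(t(j))\}
\]
is closed in $S$, and by (\ref{kr}) its first projection is $B$. Every
non-empty closed subset of a zero-dimensional separable metrizable space is a
retract of that space \cite[Theorem 7.3]{ke95}. Composing $e$, a retraction
$S\to C$ and the first projection, we obtain the required map.
$\Box$

\medskip
This yields the classification of \cite[Theorem 7.7]{ss}.

\begin{theorem}\label{funct}
For every $k\geq1$,
$\Nk{k+1}\in\QCBZ(\bfPi^1_k)\setminus\QCBZ(\bfSig^1_k)$.
\end{theorem}

{\bf Proof.} Let $\delta_1=\mathit{id}_\calN$ and $\delta_{k+1}=\delta_k'$.
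Since $\delta_k$ is a quotient map, $(p,p')\in\EQ(\delta_{k+1})$ iff for all
$(q,q')\in\EQ(\delta_k)$ the values $u(p,q)$ and $u(p',q')$ are defined and
equal. Hence $\EQ(\delta_k)\in\bfSig^1_k$ implies
$\EQ(\delta_{k+1})\in\bfPi^1_k\subseteq\bfSig^1_{k+1}$. As $\EQ(\delta_1)$ is
closed, the upper bound follows by induction.

Suppose that $\Nk{k+1}$ is a continuous image of some $D\in\bfSig^1_k(\calN)$.
By Proposition~\ref{range}, every non-empty $\bfSig^1_{k+1}$-subset of $\calN$
is then a continuous image of $D$, and is therefore $\bfSig^1_k$. This
contradicts the non-collapse of the projective hierarchy of sets
\cite[Section 37]{ke95}.
$\Box$

\section{Conclusion}\label{con}

The equality of the two classifications comes down to choosing enumerations
that decide countably many open sets. The choice does not depend on how these
sets are later combined. Hence the first case of the proof of
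Proposition~\ref{down} applies verbatim to any class obtained from
$\bfSig^0_2$-sets by a fixed Boolean operation of countable arity, whether or
not its members have the Baire property. It seems worthwhile to examine whether
the preservation theorems for Wadge classes in \cite{s19,ks21} can be
simplified in the same way.

\begin{thebibliography}{99}

\bibitem{br} M.~de Brecht. Quasi-Polish spaces.
\emph{Annals of Pure and Applied Logic} 164 (2013), 356--381.

\bibitem{by09} M.~de Brecht and A.~Yamamoto. $\Sigma^0_\alpha$-admissible
representations (extended abstract). In \emph{Proceedings of CCA 2009}.

\bibitem{fr57} R.~Friedberg. A criterion for completeness of degrees of
unsolvability. \emph{Journal of Symbolic Logic} 22 (1957), 159--160.

\bibitem{gkn} V.~Gregoriades, T.~Kihara and K.\,M.~Ng. Turing degrees in Polish
spaces and decomposability of Borel functions. arXiv:1410.1052.

\bibitem{hs03} P.~Holick\'y and J.~Spurn\'y. Perfect images of absolute Souslin
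and absolute Borel Tychonoff spaces. \emph{Topology and its Applications} 131
(2003), 281--294.

\bibitem{ke95} A.\,S.~Kechris. \emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem{ks21} T.~Kihara and K.~Sasaki. A syntactic approach to Borel
functions: some extensions of Louveau's theorem. arXiv:2103.02950.

\bibitem{kr59} G.~Kreisel. Interpretation of analysis by means of constructive
functionals of finite types. In \emph{Constructivity in Mathematics},
North-Holland, 1959, 101--128.

\bibitem{no80} D.~Normann. \emph{Recursion on the Countable Functionals}.
Lecture Notes in Mathematics 811, Springer, 1980.

\bibitem{sr76} J.~Saint Raymond. Fonctions bor\'eliennes sur un quotient.
\emph{Bulletin des Sciences Math\'ematiques} 100 (1976), 141--147.

\bibitem{sr07} J.~Saint Raymond. Preservation of the Borel class under
countable-compact-covering mappings. \emph{Topology and its Applications} 154
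(2007), 1714--1725.

\bibitem{sch03} M.~Schr\"oder. \emph{Admissible Representations for Continuous
Computations}. PhD thesis, FernUniversit\"at Hagen, 2003.

\bibitem{ss} M.~Schr\"oder and V.~Selivanov. Some hierarchies of
$\QCBZ$-spaces. arXiv:1304.1647.

\bibitem{s19} V.~Selivanov. A $Q$-Wadge hierarchy in quasi-Polish spaces.
arXiv:1911.02758.

\bibitem{so00} I.\,N.~Soskov. A jump inversion theorem for the enumeration
jump. \emph{Archive for Mathematical Logic} 39 (2000), 417--437.

\bibitem{wei00} K.~Weihrauch. \emph{Computable Analysis}. Springer, 2000.

\end{thebibliography}

\end{document}
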